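# A short proof of Bohr's correspondence principle for the renormalized Nelson model.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ammari and Falconi proved that the Wigner measures of states evolving under the renormalized Nelson Hamiltonian are transported by the Schrödinger–Klein–Gordon flow. We give a short, self-contained proof of their theorem, valid for every non-negative potential in $L^2_{\rm loc}$. The idea is to dress only the meson momenta larger than $\varepsilon^{-4}$, where $\varepsilon$ is the semiclassical parameter. The dressing and all the singular terms it creates are then negligible, and only the Yukawa coupling has to be analyzed. The limiting transport equation is solved with an explicit test function.

*Keywords:* Nelson model, renormalization, Schrödinger–Klein–Gordon system, Wigner measures, classical limit.

## I. Introduction.

The Nelson model couples non-relativistic nucleons linearly to a relativistic meson field. Its formal Hamiltonian is ultraviolet divergent. Using a dressing transformation due to Gross [13], Nelson [15] showed that subtracting a divergent self-energy produces a self-adjoint operator. The corresponding classical theory, the Schrödinger–Klein–Gordon (S-KG) system, needs no such subtraction. One may therefore ask whether the renormalized quantum theory still has the S-KG system as its classical limit.

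Ammari and Falconi answered this question for general families of states, first with an ultraviolet cutoff [3] and then without it [4]. They use the infinite-dimensional Wigner measures of Ammari and Nier [6, 7]. The proof in [4] takes the classical limit of the dressed Hamiltonian term by term. It then takes a second classical limit, for the dressing itself, and returns to the S-KG system by a classical canonical transformation. Uniqueness for the transport equation rests on the superposition principle [1, 5, 7]. Later, Falconi, Lampart, Leopold and Mitrouskas [11] obtained convergence rates and a norm approximation. Their results concern states close to a single smooth classical configuration, so they do not contain the theorem of [4].

We prove the whole theorem of [4] with a single classical limit, taken directly for the Yukawa coupling. After fixing notations, we state the result in Subsection I.B and explain the method in Subsection I.C. The quantum and classical dynamics are constructed in Sections II and III, and the limit is taken in Section IV. Only textbook results are used without proof.

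### A. Notations and general definitions.

* The parameters $M,m_0,\bar\varepsilon>0$ are fixed, $\varepsilon\in(0,\bar\varepsilon)$, and $\omega(k)=\sqrt{k^2+m_0^2}$. Scalar products are antilinear on the left, and $\mathcal F$ is the unitary Fourier transform.

* The potential satisfies $0\le V\in L^2_{\rm loc}(\mathbb R^3)$, and $h=-\Delta/2M+V$ is the form sum.

* The phase space is $\mathcal Z=L^2(\mathbb R^3)\oplus L^2(\mathbb R^3)$, with points $z=(u,\alpha)$. We set $L=h\oplus\omega$. The energy space is the form domain $\mathcal D=Q(L)=Q(-\Delta+V)\oplus\mathcal FH^{1/2}$, with norm $\|z\|_{\mathcal D}=\|(L+1)^{1/2}z\|$.

* The function $\chi\in C_0^\infty(\mathbb R^3;[0,1])$ is radial, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$. We put $\chi_\sigma=\chi(\cdot/\sigma)$, $\chi_\infty=1$, and
$$v=(2\pi)^{-3/2}(2\omega)^{-1/2},\qquad v_\sigma=\chi_\sigma v,\qquad \ell_\sigma=\|\omega^{-1/2}v_\sigma\|_2^2\le C\log(2+\sigma).$$

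* The symmetric Fock space is $\mathcal H=\Gamma_s(\mathcal Z)=\bigoplus_n\mathcal H_n$, where $\mathcal H_n$ is the sector with $n$ nucleons. The nucleon and meson fields satisfy $[\psi(x),\psi^*(y)]=\varepsilon\delta(x-y)$ and $[a(k),a^*(l)]=\varepsilon\delta(k-l)$. Second quantization is scaled accordingly: $d\Gamma(T)=\varepsilon\sum_jT_j$.

* The nucleon and meson number operators are $N_1,N_2$, and $N=N_1+N_2$. We set $H_f=d\Gamma(\omega)$ and $H_0=d\Gamma(h)+H_f$.

* The space $\mathcal Q=Q(H_0+N)$ has norm $\|\Psi\|_+=\|(H_0+N+1)^{1/2}\Psi\|$. For $\mathfrak C>0$, let $P=1_{[0,\mathfrak C]}(N_1)$ and $\mathcal Q_{\mathfrak C}=P\mathcal Q$. Since $m_0>0$, the norm $\|\cdot\|_+$ is equivalent on $\mathcal Q_{\mathfrak C}$ to the form norm of $H_0$, uniformly in $\varepsilon$.

* For $\xi=(\xi_1,\xi_2)\in\mathcal Z$, put
$$c(\xi)=\psi(\xi_1)+a(\xi_2),\qquad \phi(\xi)=\tfrac1{\sqrt2}\big(c(\xi)+c^*(\xi)\big),\qquad W(\xi)=e^{i\phi(\xi)}.$$
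The classical counterpart of $\phi(\xi)$ is $\varphi_\xi(z)=\sqrt2\,\mathrm{Re}\langle\xi,z\rangle$.

* Constants $C$ may depend on the fixed data, including the numbers $\sigma_0$ and $\mathfrak C$ below. They never depend on $\varepsilon$, on time, or on the cutoffs $\sigma,\Lambda$.

We use the standard relations
$$W(\xi)W(\eta)=e^{-\frac{i\varepsilon}2\mathrm{Im}\langle\xi,\eta\rangle}W(\xi+\eta),\qquad W(\xi)^*c(\eta)W(\xi)=c(\eta)+\tfrac{i\varepsilon}{\sqrt2}\langle\eta,\xi\rangle, \tag{1}$$
and the standard bounds
$$\|\phi(\xi)\Psi\|\le C\|\xi\|\,\|(N+1)^{1/2}\Psi\|,\qquad \|a(f)\Psi\|\le\|\omega^{-1/2}f\|_2\|H_f^{1/2}\Psi\|. \tag{2}$$
They imply
$$\|W(\xi)\Psi\|_+\le(1+\varepsilon\|\xi\|_{\mathcal D})\|\Psi\|_+,\qquad \|(W(\xi)-W(\eta))\Psi\|\le C(1+\|\xi\|)\|\xi-\eta\|\,\|\Psi\|_+. \tag{3}$$

### B. The correspondence principle.

In complex variables, the S-KG system reads
$$i\partial_tz=Lz+F(z),\qquad F(u,\alpha)=\Big(A_\alpha u,\ (2\omega)^{-1/2}\mathcal F(|u|^2)\Big), \tag{S-KG}$$
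where $A_\alpha=2\,\mathrm{Re}\,\mathcal F^{-1}\big((2\omega)^{-1/2}\alpha\big)$. Its flow on $\mathcal D$ is denoted by $\mathbf E(t)$ (Proposition III.2).

Fix $\sigma_0>0$. The dressing $U_\infty$ and the renormalized Hamiltonian $H_{ren}=H_{ren}(\sigma_0)$ are given in Definition II.5. We consider density matrices $(\varrho_\varepsilon)_{\varepsilon\in(0,\bar\varepsilon)}$ on $\mathcal H$ for which there are constants $\mathfrak C,C$ such that, for all $\varepsilon$,
$$\mathrm{Tr}[\varrho_\varepsilon N_1^k]\le\mathfrak C^k\quad\text{for all }k\in\mathbb N, \tag{$A_0$}$$
$$\mathrm{Tr}[\varrho_\varepsilon(N+U_\infty^*H_0U_\infty)]\le C. \tag{$A_\rho$}$$
Their evolution is $\varrho_\varepsilon(t)=e^{-itH_{ren}/\varepsilon}\varrho_\varepsilon e^{itH_{ren}/\varepsilon}$.

Given $\varepsilon_k\to0$ and a Borel probability measure $\mu$ on $\mathcal Z$, we write $\varrho_{\varepsilon_k}\to\mu$ if
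$$\mathrm{Tr}[\varrho_{\varepsilon_k}W(\xi)]\longrightarrow\int e^{i\varphi_\xi}\,d\mu\qquad\text{for all }\xi\in\mathcal Z.$$
The set of all such limits, called Wigner measures, is denoted by $\mathcal M(\varrho_\varepsilon)$.

**Theorem I.1.** *Let $0\le V\in L^2_{\rm loc}$ and $\sigma_0>0$, and assume $(A_0)$ and $(A_\rho)$. Then:*

*(i) The renormalized dynamics is defined on every sector $\mathcal H_n$, and $\varrho_\varepsilon$ is carried by the sectors with $n\le\mathfrak C/\varepsilon$.*

*(ii) The set $\mathcal M(\varrho_\varepsilon)$ is not empty, and its elements are concentrated on $\mathcal D$.*

*(iii) For every $t\in\mathbb R$,*
$$\mathcal M(\varrho_\varepsilon(t))=\{\mathbf E(t)_\#\mu:\ \mu\in\mathcal M(\varrho_\varepsilon)\}.$$

*Moreover, if $\varrho_{\varepsilon_k}\to\mu$, then $\varrho_{\varepsilon_k}(t)\to\mathbf E(t)_\#\mu$ for every $t\in\mathbb R$.*

**Remark I.2.** This contains [4, Theorem I.1], where $V$ is also required to be smooth with bounded derivatives of order at least two. In [4], the Hamiltonian is set equal to zero on the sectors with $n>\big[\frac{\sigma_0-2K_0}{2K_0\varepsilon}-1\big]$, for a certain constant $K_0$. The dynamics is called non-trivial on $\varrho_\varepsilon$ when the state avoids these sectors. By (i), this holds for $\sigma_0\ge2K_0(\mathfrak C+1+\bar\varepsilon)$, which is the choice made there. The two definitions of $\varrho_\varepsilon(t)$ then agree.

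### C. The method.

Nelson's construction dresses the meson momenta above a threshold $\sigma$. Changing this threshold changes the renormalized Hamiltonian only by a multiple of $\varepsilon N_1$. Three errors depend on $\sigma$:

| Source of the error | Size |
|---|---|
| Dressing minus the identity, on states of bounded energy | $\varepsilon^{-1}\sigma^{-1}$ |
| Singular part of the dressed generator $\hat H/\varepsilon$ | $\varepsilon^{-1}\sigma^{-1/2}$ |
| Self-energy of the momenta left undressed | $\varepsilon\log\sigma$ |

All three tend to zero for $\sigma=\varepsilon^{-4}$. Consequently we need neither the commutators of the dressed interaction, nor the dressed classical system, nor a classical limit for the dressing. The remaining commutator is quadratic in the fields and at most linear in the meson field. This also removes the higher-order number estimate and the energy truncation of [4].

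To solve the transport equation, we test it against the logarithm of the distance to a transported compact set. This replaces the superposition principle.

Several ingredients come from earlier work.

* The algebra and estimates of Subsections II.A and II.B are essentially Nelson's [15]; see also [2, 12].
* A threshold growing with the particle number, which makes the dressing negligible, was used by Leopold, Mitrouskas and Seiringer [14] for nearly coherent states of the Fröhlich model. For the Nelson model, growing thresholds appear in [9, 11].
* The scheme "integral formula, transport equation, uniqueness" is that of [3, 4, 7].
* The logarithm of a distance is borrowed from the estimates of Crippa and De Lellis [10] for rough flows.

The additional point that makes a growing threshold work for general states is estimate (17). There the divergent Hilbert–Schmidt norm of the coupling occurs only with a factor $\sqrt\varepsilon$.

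## II. The quantum system: Nelson Hamiltonian.

In this section $\mathfrak C>0$ is arbitrary. All identities and inequalities between Hamiltonians are meant as forms on $\mathcal Q_{\mathfrak C}$.

On $\mathcal H_n$, put $p_j=-i\nabla_{x_j}$ and $\hat n(k)=\varepsilon\sum_je^{-ik\cdot x_j}$. For real even $f,w\in L^2$, define
$$Y(f)=\int f(k)\big(\hat n(k)a^*(k)+\hat n(k)^*a(k)\big)dk,\qquad \mathcal V(w)=\varepsilon^2\sum_{i\ne j}\check w(x_i-x_j),$$
where $\check w=(2\pi)^{3/2}\mathcal F^{-1}w$. If also $w\in L^1$, then
$$\int w\,|\hat n|^2\,dk=\mathcal V(w)+\varepsilon N_1\int w\,dk. \tag{4}$$
The Nelson Hamiltonian with cutoff $\sigma<\infty$ is $H_\sigma=H_0+Y(v_\sigma)$.

### A. Dressing.

Let $\Omega=k^2/2M+\omega$. For $\sigma_0\le\sigma\le\Lambda\le\infty$, with $\sigma$ finite, set
$$b=\frac{v_\Lambda-v_\sigma}{\Omega},\qquad w=\omega b^2-2v_\Lambda b,\qquad \gamma_\sigma=\int\frac{v_\sigma^2}{\Omega}\,dk\le\ell_\sigma,$$
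$$U_{\sigma,\Lambda}=\exp\sum_j\Big(a^*(be^{-ik\cdot x_j})-a(be^{-ik\cdot x_j})\Big).$$
The functions $b$ are real, even and square integrable. Hence the Weyl relations produce no phase, and
$$U_{\sigma_0,\Lambda}=U_{\sigma_0,\sigma}U_{\sigma,\Lambda}. \tag{5}$$

**Lemma II.1.** *For $\Lambda<\infty$, the unitary $U=U_{\sigma,\Lambda}$ maps $\mathcal Q_{\mathfrak C}$ onto itself, and*
$$UH_\Lambda U^*=H_\sigma+R_{\sigma,\Lambda}+\varepsilon(\gamma_\sigma-\gamma_\Lambda)N_1. \tag{6}$$
*Here, with the vector notation $a_j=a(kbe^{-ik\cdot x_j})$,*
$$R_{\sigma,\Lambda}=\mathcal V(w)+\frac\varepsilon{2M}\sum_j\Big(2p_j\cdot a_j+2a_j^*\cdot p_j+2a_j^*\cdot a_j+a_j^2+a_j^{*2}\Big).$$

*Proof.* For fixed nucleon positions, $U$ is a Weyl operator with a smooth, compactly supported argument. It commutes with $V(x_j)$, and
$$Ua(k)U^*=a(k)-b(k)\hat n(k),\qquad Up_jU^*=p_j+a_j+a_j^*.$$
In the second formula the double commutator vanishes, because $\int k\,b(k)^2\cos(k\cdot x)\,dk=0$. These formulas, and the same ones for $-b$, show that $U$ and $U^*$ preserve $\mathcal Q_{\mathfrak C}$. They also give
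$$UH_fU^*=H_f-Y(\omega b)+\int\omega b^2|\hat n|^2,\qquad UY(v_\Lambda)U^*=Y(v_\Lambda)-2\int v_\Lambda b\,|\hat n|^2.$$
Expand $(p_j+a_j+a_j^*)^2$ using
$$p_j\cdot a_j^*=a_j^*\cdot p_j-a^*(k^2be^{-ik\cdot x_j}),\qquad a_j\cdot a_j^*=a_j^*\cdot a_j+\varepsilon\|kb\|_2^2,$$
and the adjoint of the first identity. The terms of type $Y$ add up to $Y(v_\Lambda-\Omega b)=Y(v_\sigma)$. By (4), the coefficient of $\varepsilon N_1$ is $\int(\Omega b^2-2v_\Lambda b)=\gamma_\sigma-\gamma_\Lambda$. The remaining terms are $H_0+R_{\sigma,\Lambda}$. ∎

### B. Renormalization.

**Lemma II.2.** *For every $\delta>0$ and every real even $f\in L^2$,*
$$\pm\mathcal V(f)\le\|f\|_2(\delta H_0+C_\delta). \tag{7}$$
*Moreover,*
$$\pm Y(v_\sigma)\le\tfrac12H_0+C(1+\varepsilon\ell_\sigma). \tag{8}$$

*Proof.* The Gagliardo–Nirenberg inequality
$$\|u\|_4\le C\|u\|_2^{1/4}\|\nabla u\|_2^{3/4} \tag{9}$$
gives $\pm\check f(x_i-x_j)\le\|f\|_2(\delta p_i^2+C_\delta)$. Summing over $i\neq j$, using $\varepsilon n\le\mathfrak C$ and rescaling $\delta$, we obtain (7). By the Cauchy–Schwarz inequality and (4),
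$$\pm Y(v_\sigma)\le\tfrac14H_f+4\int\frac{v_\sigma^2}\omega|\hat n|^2=\tfrac14H_f+4\mathcal V(v_\sigma^2/\omega)+4\varepsilon\ell_\sigma N_1.$$
Since $v^2/\omega\in L^2$, (8) follows from (7). ∎

**Lemma II.3.** *As $\Lambda\to\infty$, the forms $R_{\sigma,\Lambda}$ converge on $\mathcal Q_{\mathfrak C}$ to a form $R_\sigma$ satisfying*
$$|\langle\Phi,R_\sigma\Psi\rangle|\le C\sigma^{-1/2}\|\Phi\|_+\|\Psi\|_+. \tag{10}$$

*Proof.* By the Cauchy–Schwarz inequality and $2\sqrt{\omega(k)\omega(l)}\le\omega(k)+\omega(l)$,
$$\|a(f)a(g)\Theta\|^2\le\|\omega^{-1/4}f\|_2^2\,\|\omega^{-1/4}g\|_2^2\iint\omega(k)\|a(l)a(k)\Theta\|^2\,dk\,dl.$$
The last integral is at most $\langle\Theta,N_2H_f\Theta\rangle$. Take $\Theta=(N_2+1)^{-1/2}\Psi$, so that $a(f)a(g)\Psi=(N_2+1+2\varepsilon)^{1/2}a(f)a(g)\Theta$. This yields
$$|\langle\Phi,a(f)a(g)\Psi\rangle|\le C\|\omega^{-1/4}f\|_2\|\omega^{-1/4}g\|_2\,\|(N_2+1)^{1/2}\Phi\|\,\|H_f^{1/2}\Psi\|.$$

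Apply this bound, at fixed nucleon positions, to $a_j^2$ and its adjoint. Apply (2) to the other terms containing $a_j$, and (7) to $\mathcal V(w)$. Since $\varepsilon n\le\mathfrak C$ and $\varepsilon\sum_jp_j^2\le2MH_0$, we obtain
$$|\langle\Phi,R_{\sigma,\Lambda}\Psi\rangle|\le C\Big(\|w\|_2+\|\omega^{-1/2}kb\|_2+\|\omega^{-1/4}kb\|_2^2\Big)\|\Phi\|_+\|\Psi\|_+.$$
Both $b$ and $w$ vanish for $|k|\le\sigma$. Uniformly in $\Lambda$, they satisfy $|b|\le C|k|^{-5/2}$ and $|w|\le C|k|^{-3}$. The parenthesis is therefore at most $C\sigma^{-1/2}$.

By dominated convergence, $b$ and $w$ converge in these norms as $\Lambda\to\infty$. The same linear and bilinear estimates give the convergence of the forms. ∎

Define the dressed form with threshold $\sigma$ by $\hat H(\sigma)=H_\sigma+R_\sigma$.

**Proposition II.4.** *The form $\hat H(\sigma_0)$ is closed and bounded below on $\mathcal Q_{\mathfrak C}$. For $\sigma\ge\sigma_0$,*
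$$U_{\sigma_0,\sigma}^*\hat H(\sigma_0)U_{\sigma_0,\sigma}=\hat H(\sigma)+\varepsilon(\gamma_\sigma-\gamma_{\sigma_0})N_1. \tag{11}$$
*There is $\sigma_1$, independent of $\varepsilon$, such that for $\sigma\ge\sigma_1$,*
$$\pm\big(\hat H(\sigma)-H_0\big)\le\tfrac34H_0+C(1+\varepsilon\ell_\sigma). \tag{12}$$

*Proof.* Write (6) for the thresholds $\sigma_0$ and $\sigma$, and compare the two identities using (5). The term $\gamma_\Lambda$ cancels, and $\Lambda\to\infty$ gives (11). Inequality (12) follows from (8) and (10).

By the KLMN theorem [16, Theorem X.17], $\hat H(\sigma)$ is closed and bounded below for $\sigma\ge\sigma_1$. Since $U_{\sigma_0,\sigma}$ maps $\mathcal Q_{\mathfrak C}$ onto itself, (11) transfers both properties to $\hat H(\sigma_0)$. ∎

As $\mathfrak C$ is arbitrary, $\hat H(\sigma_0)$ defines a self-adjoint operator on each $\mathcal H_n$. We use the same symbol for their direct sum.

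**Definition II.5.** We set $U_\infty=U_{\sigma_0,\infty}$ and $H_{ren}(\sigma_0)=U_\infty^*\hat H(\sigma_0)U_\infty$.

Up to the truncation described in Remark I.2, these are the operators of [4, Section II]. The quantities denoted there by $g_\Lambda,r_\Lambda,V_\Lambda,E_\Lambda$ are $-ib,\ -kb,\ 2\check w,\ \gamma_{\sigma_0}-\gamma_\Lambda$, taken at $\sigma=\sigma_0$.

## III. The classical system: S-KG equations.

### A. The nonlinearity.

**Lemma III.1.** *Let $z,z'\in\mathcal D$ and $r=\|z\|_{\mathcal D}+\|z'\|_{\mathcal D}$. Then*
$$\|F(z)-F(z')\|\le Cr^{7/4}\|z-z'\|^{1/4},\qquad \|F(z)\|\le C\|z\|_{\mathcal D}^2, \tag{13}$$
$$|\mathrm{Im}\langle z-z',F(z)-F(z')\rangle|\le Cr\|z-z'\|^2. \tag{14}$$

*Proof.* We have $\|A_\alpha\|_{H^{s+1/2}}\le C\|\omega^s\alpha\|_2$ for $s=0,\frac12$. Hence (9) gives
$$\|u\|_4+\|A_\alpha\|_4\le C\|z\|^{1/4}\|z\|_{\mathcal D}^{3/4},$$
and (13) follows from Hölder's inequality.

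For (14), note that $\langle u-u',A_\alpha(u-u')\rangle$ is real. Put $\beta=\mathcal F^{-1}\big(\omega^{-1/2}(\alpha-\alpha')\big)$. The remaining terms, in both components, are bounded by
$$C\int|\beta|\,|u-u'|\,(|u|+|u'|)\le C\|\beta\|_3\|u-u'\|_2\big(\|u\|_6+\|u'\|_6\big).$$
The embeddings $H^{1/2}\subset L^3$ and $H^1\subset L^6$ conclude the proof. ∎

### B. Global existence.

By a *solution* of (S-KG) we mean a curve that is continuous in $\mathcal Z$, locally bounded in $\mathcal D$, and satisfies Duhamel's formula. By (13), $y(t)=e^{itL}z(t)$ is then $C^1$ in $\mathcal Z$ and solves
$$\dot y=X(t,y),\qquad X(t,y)=-ie^{itL}F(e^{-itL}y).$$
Finite-energy solutions of the S-KG system are classical objects, see e.g. [8]. We include a construction to cover our potentials.

**Proposition III.2.** *Every $z_0\in\mathcal D$ is the initial value of a unique global solution $\mathbf E(t)z_0$. On each bounded subset of $\mathcal D$, the norm $\|\mathbf E(t)z_0\|_{\mathcal D}$ is bounded uniformly in $t$, and each map $\mathbf E(t)$ is Lipschitz for the norm of $\mathcal Z$.*

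*Proof.* Let $\Pi_\lambda=1_{[0,\lambda]}(L)$. On its range, the problem
$$i\dot z_\lambda=Lz_\lambda+\Pi_\lambda F(z_\lambda),\qquad z_\lambda(0)=\Pi_\lambda z_0,$$
is an ordinary differential equation with a continuous quadratic nonlinearity. It conserves $\|u\|_2$ and the energy $\langle z,Lz\rangle+\int A_\alpha|u|^2$. Moreover,
$$\Big|\int A_\alpha|u|^2\Big|\le\|A_\alpha\|_4\|u\|_4\|u\|_2\le C\|u\|_2^{5/4}\|z\|_{\mathcal D}^{7/4}.$$
Since $7/4<2$, the solutions are global and satisfy $\|z_\lambda(t)\|_{\mathcal D}\le r$, where $r$ depends only on a bound for $\|z_0\|_{\mathcal D}$.

For $\lambda<\lambda'$, Lemma III.1 gives
$$\begin{aligned}\tfrac12\partial_t\|z_\lambda-z_{\lambda'}\|^2&=\mathrm{Im}\langle z_\lambda-z_{\lambda'},F(z_\lambda)-F(z_{\lambda'})\rangle+\mathrm{Im}\langle(1-\Pi_\lambda)z_{\lambda'},F(z_\lambda)\rangle\\&=O\big(r\|z_\lambda-z_{\lambda'}\|^2+r^3\lambda^{-1/2}\big).\end{aligned}$$
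By Gronwall's lemma, $z_\lambda$ converges in $\mathcal Z$, locally uniformly in time. The limit is bounded by $r$ in $\mathcal D$, and it is a solution by (13). Uniqueness and Lipschitz dependence follow from (14) and Gronwall's lemma. ∎

Closed balls of $\mathcal D$ are closed in $\mathcal Z$. Thus $\mathcal D$ is a Borel subset of $\mathcal Z$, and $\mathbf E(t)$ is a Borel map.

## IV. The classical limit of the renormalized Nelson model.

From now on we assume $(A_0)$ and $(A_\rho)$. For $s>\mathfrak C$ and all $k$, we have $\mathrm{Tr}[\varrho_\varepsilon1_{[s,\infty)}(N_1)]\le(\mathfrak C/s)^k$. Hence $\varrho_\varepsilon=P\varrho_\varepsilon P$. Together with Proposition II.4, this proves Theorem I.1(i).

We represent $\varrho_\varepsilon$ by the unit vector $\Theta_\varepsilon=\varrho_\varepsilon^{1/2}$ in the space of Hilbert–Schmidt operators, on which observables act by left multiplication. Thus $\mathrm{Tr}[\varrho_\varepsilon B]=\langle\Theta_\varepsilon,B\Theta_\varepsilon\rangle$. This space is a direct sum of copies of $\mathcal H$, so all the preceding bounds remain valid, and we keep the same notations.

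### A. Moving the threshold.

Take $\varepsilon<1/2$ so small that $\varepsilon^{-4}\ge\max(\sigma_0,\sigma_1)$, and set
$$\sigma=\varepsilon^{-4},\qquad \Psi_\varepsilon(t)=U_{\sigma,\infty}\,e^{-itH_{ren}/\varepsilon}\,\Theta_\varepsilon.$$
Notice that $\varepsilon\ell_\sigma\le C\varepsilon|\log\varepsilon|\to0$. By (5) and (11), $\Psi_\varepsilon(t)$ evolves under the Hamiltonian
$$H_0+I,\qquad I=Y(v_\sigma)+R_\sigma+\varepsilon(\gamma_\sigma-\gamma_{\sigma_0})N_1.$$

**Proposition IV.1.** *For all $t$, we have $\Psi_\varepsilon(t)\in\mathcal Q_{\mathfrak C}$, and*
$$\|\Psi_\varepsilon(t)\|_+\le C,\qquad \|\Psi_\varepsilon(t)-e^{-itH_{ren}/\varepsilon}\Theta_\varepsilon\|\le C\varepsilon^3. \tag{15}$$

*Proof.* By $(A_\rho)$, the vectors $U_\infty\Theta_\varepsilon$ are bounded in $\mathcal Q_{\mathfrak C}$. Thus $\Psi_\varepsilon(0)=U_{\sigma_0,\sigma}^*U_\infty\Theta_\varepsilon$ belongs to $\mathcal Q_{\mathfrak C}$, which is the form domain of $H_0+I$ on $\mathrm{Ran}\,P$. Conservation of energy, (11), (8) and (10) give
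$$\langle\Psi_\varepsilon(t),(H_0+I)\Psi_\varepsilon(t)\rangle=\langle U_\infty\Theta_\varepsilon,\hat H(\sigma_0)U_\infty\Theta_\varepsilon\rangle\le C.$$
By (12), $H_0+I\ge\frac14H_0-C$. This proves the first bound.

The exponent of $U_{\sigma,\infty}$ is a sum of at most $\mathfrak C/\varepsilon$ field operators, whose arguments have norm $\|b\|_2\le C\sigma^{-1}$. Using $|e^{is}-1|\le|s|$ and (2), we get
$$\|(1-U_{\sigma,\infty}^*)\Psi_\varepsilon(t)\|\le C\varepsilon^{-1}\sigma^{-1}\|\Psi_\varepsilon(t)\|_+\le C\varepsilon^3.\qquad∎$$

The states $\Psi_\varepsilon(t)$ and $\varrho_\varepsilon(t)$ therefore have the same Wigner measures along every sequence.

### B. The commutator and the integral formula.

Let $\xi\in\mathcal D$ and $\zeta=i\xi/\sqrt2=(\zeta_1,\zeta_2)$. In second-quantized form,
$$Y(v_\sigma)=\int\psi^*(x)\mathcal A(x)\psi(x)\,dx,\qquad \mathcal A(x)=a^*(v_\sigma e^{-ik\cdot x})+a(v_\sigma e^{-ik\cdot x}).$$
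By (1), conjugation with $W(\xi)$ shifts $\psi$ by $\varepsilon\zeta_1$ and $\mathcal A$ by $\varepsilon A^\sigma$, where $A^\sigma=A_{\chi_\sigma\zeta_2}$. Hence, on $\mathcal Q_{\mathfrak C}$,
$$\tfrac1\varepsilon[Y(v_\sigma),W(\xi)]=W(\xi)\Big(B_\sigma(\xi)+\sqrt2\,\varepsilon\,\phi(\eta)+\varepsilon^2\langle\zeta_1,A^\sigma\zeta_1\rangle\Big). \tag{16}$$
Here $\eta=(1\oplus\chi_\sigma)F(\zeta_1,\chi_\sigma\zeta_2)$, and
$$B_\sigma(\xi)=d\Gamma(A^\sigma)+\int\big(\zeta_1(x)\psi^*(x)+\bar\zeta_1(x)\psi(x)\big)\mathcal A(x)\,dx.$$

To estimate this operator, we associate with a kernel $K\in L^2(\mathbb R^6)$ the forms
$$S_+(K)=\iint K(x,k)\,\omega(k)^{1/2}\psi^*(x)a(k)\,dx\,dk,\qquad S_-(K)=\iint\overline{K(x,k)}\,\omega(k)^{1/2}\psi(x)a(k)\,dx\,dk.$$
Then
$$B_\sigma(\xi)=d\Gamma(A^\sigma)+\sum_\pm\big(S_\pm(K^\sigma_\pm)+S_\pm(K^\sigma_\pm)^*\big),\qquad K_\pm^\sigma(x,k)=\zeta_1(x)e^{\pm ik\cdot x}\frac{v_\sigma(k)}{\omega(k)^{1/2}}.$$
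We write $\|K\|$ for the norm of the integral operator with kernel $K$, and $\|K\|_{HS}$ for its Hilbert–Schmidt norm.

**Lemma IV.2.** *(a) For $\Phi,\Psi\in\mathcal Q$ and a one-nucleon operator $T$,*
$$\begin{aligned}|\langle\Phi,S_\pm(K)\Psi\rangle|&\le\big(\|K\|+\sqrt\varepsilon\,\|K\|_{HS}\big)\|\Phi\|_+\|\Psi\|_+,\\ |\langle\Phi,d\Gamma(T)\Psi\rangle|&\le\|T(h+1)^{-1/2}\|\,\|\Phi\|_+\|\Psi\|_+.\end{aligned} \tag{17}$$

*(b) The operators $K^\sigma_\pm$ and $A^\sigma(h+1)^{-1/2}$ have norms at most $C\|\xi\|_{\mathcal D}$. As $\sigma\to\infty$, they converge in norm to $K^\infty_\pm$ and $A^\infty(h+1)^{-1/2}$, which are compact. Moreover, $\|K^\sigma_\pm\|_{HS}^2=\|\zeta_1\|_2^2\,\ell_\sigma$.*

*Proof.* (a) Put $K_k=K(\cdot,k)$. Then
$$\int\|\psi(K_k)\Phi\|^2dk=\langle\Phi,d\Gamma(KK^*)\Phi\rangle\le\|K\|^2\|N_1^{1/2}\Phi\|^2.$$
Replacing $\psi$ by $\psi^*$ adds exactly $\varepsilon\|K\|_{HS}^2\|\Phi\|^2$ to the integral. The first bound follows from the Cauchy–Schwarz inequality in $k$, since $\int\omega\|a(k)\Psi\|^2dk\le\|\Psi\|_+^2$. The second is the Cauchy–Schwarz inequality applied to $\varepsilon\sum_j\langle\Phi,T_j\Psi\rangle$.

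(b) By the Hölder and Hausdorff–Young inequalities, the operator with kernel $\zeta_1(x)e^{\pm ik\cdot x}m(k)$ has norm at most $C\|\zeta_1\|_4\|m\|_4$. Since $\omega^{-1/2}v\in L^4$, the Hilbert–Schmidt operators $K^\sigma_\pm$ obey the stated bound and converge in norm. Their Hilbert–Schmidt norm is read off from the kernel.

Similarly, $\|A(h+1)^{-1/2}\|\le C\|A\|_4$ for every $A\in L^4$. This operator is compact, by Rellich's theorem and the density of $C_0^\infty$ in $L^4$. Finally, $\|A_\beta\|_4\le C\|\omega^{1/2}\beta\|_2$ gives both $\|A^\sigma\|_4\le C\|\xi\|_{\mathcal D}$ and $A^\sigma\to A^\infty$ in $L^4$. ∎

Put $\xi_t=e^{-itL}\xi$ and $G_\varepsilon(t,\xi)=\langle\Psi_\varepsilon(t),W(\xi_t)\Psi_\varepsilon(t)\rangle$.

**Proposition IV.3.** *For $\xi\in\mathcal D$,*
$$G_\varepsilon(t,\xi)-G_\varepsilon(t',\xi)=i\int_{t'}^t\langle\Psi_\varepsilon(s),W(\xi_s)B_\sigma(\xi_s)\Psi_\varepsilon(s)\rangle\,ds+O_\xi\big(|t-t'|\,\varepsilon|\log\varepsilon|\big). \tag{18}$$
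*The integrand is bounded uniformly in $s$ and $\varepsilon$.*

*Proof.* The function $G_\varepsilon(t,\xi)$ is the expectation of $PW(\xi)P$ in the vector $e^{itH_0/\varepsilon}\Psi_\varepsilon(t)$. This vector is continuous in $\mathcal Q_{\mathfrak C}$ and $C^1$ in its dual, because $H_0$ and $H_0+I$ share this form domain. By (3), $PW(\xi)P$ and its adjoint are bounded on $\mathcal Q_{\mathfrak C}$. We may therefore differentiate:
$$\partial_tG_\varepsilon(t,\xi)=\tfrac i\varepsilon\langle\Psi_\varepsilon(t),[I,PW(\xi_t)P]\Psi_\varepsilon(t)\rangle.$$
We treat the three terms of $I$ using (3), (15) and $\|\xi_t\|_{\mathcal D}=\|\xi\|_{\mathcal D}$.

* By (10), each of the two halves of the commutator with $R_\sigma$ contributes $O(\varepsilon^{-1}\sigma^{-1/2})=O(\varepsilon)$.
* By (1), the expectation of $\varepsilon^{-1}[N_1,W(\xi_t)]$ is bounded. The term containing $N_1$ thus contributes $O(\varepsilon|\log\varepsilon|)$.
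* The commutator with $Y(v_\sigma)$ is given by (16). Its last two terms contribute $O(\varepsilon)$, by (13).

This proves (18). The integrand is bounded by Lemma IV.2, since $\varepsilon\ell_\sigma\le C$. ∎

### C. The time-dependent family of Wigner measures.

The operator $\lceil L+1\rceil$ has spectrum in $\mathbb N$. It therefore has an orthonormal basis of eigenvectors $(e_j)\subset\mathcal D$, with eigenvalues $\lambda_j$. Note that $L+1\le\lceil L+1\rceil\le2(L+1)$.

**Proposition IV.4.** *Every sequence $\varepsilon_k\to0$ has a subsequence along which $\varrho_\varepsilon(t)\to\mu_t$ for all $t\in\mathbb R$. The probability measures $\mu_t$ are concentrated on $\mathcal D$ and satisfy*
$$\sup_t\int\|z\|_{\mathcal D}^2\,d\mu_t<\infty. \tag{19}$$

*Proof.* By (3), (15), (18) and the density of $\mathcal D$, the bounded functions $G_\varepsilon$ are equicontinuous on the separable space $\mathbb R\times\mathcal Z$. A subsequence thus converges pointwise to a continuous function. Fix $t$ and put
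$$g(\xi)=\lim\langle\Psi_\varepsilon(t),W(\xi)\Psi_\varepsilon(t)\rangle.$$
This function is continuous, equals $1$ at the origin, and is positive definite by (1). By the theorems of Bochner and Kolmogorov, there is a probability measure $\mu_t$ on sequences $(z_j)\in\mathbb C^{\mathbb N}$ whose characteristic function is $g$ on the span of the $e_j$.

By Lévy's theorem, the distributions of $\phi(e_j)$ and $\phi(ie_j)$ in the state $\Psi_\varepsilon(t)$ converge weakly to those of $\sqrt2\,\mathrm{Re}\,z_j$ and $\sqrt2\,\mathrm{Im}\,z_j$. Also, $\phi(e_j)^2+\phi(ie_j)^2=2c^*(e_j)c(e_j)+\varepsilon$. Lower semicontinuity of second moments and Fatou's lemma give
$$\int\sum_j\lambda_j|z_j|^2\,d\mu_t\le\liminf\sum_j\lambda_j\|c(e_j)\Psi_\varepsilon(t)\|^2\le2\sup_\varepsilon\|\Psi_\varepsilon(t)\|_+^2\le C.$$
Identifying $(z_j)$ with $\sum_jz_je_j$, we obtain a measure on $\mathcal D$ satisfying (19). The identity $g(\xi)=\int e^{i\varphi_\xi}d\mu_t$ extends to all $\xi\in\mathcal Z$ by continuity. By (15), $\varrho_\varepsilon(t)\to\mu_t$. ∎

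### D. The classical limit of the integral formula.

All limits below are taken along such a subsequence.

**Proposition IV.5.** *For every $t\in\mathbb R$ and $\xi\in\mathcal D$,*
$$\langle\Psi_\varepsilon(t),W(\xi)B_\sigma(\xi)\Psi_\varepsilon(t)\rangle\longrightarrow\int e^{i\varphi_\xi(z)}\,\varphi_\xi(-iF(z))\,d\mu_t(z). \tag{20}$$

*Proof.* We omit $t$ from the notation.

*Step 1: products of two fields.* Suppose that $\|(N+1)^{1/2}\Phi_\varepsilon\|$ is bounded and that, for some $g\in L^2(\mu)$,
$$\langle\Psi_\varepsilon,W(\xi')\Phi_\varepsilon\rangle\to\int e^{i\varphi_{\xi'}}g\,d\mu\qquad\text{for all }\xi'\in\mathcal Z. \tag{21}$$
We claim that, for any $\eta\in\mathcal Z$, the convergence (21) also holds for the pair $(\phi(\eta)\Phi_\varepsilon,\ \varphi_\eta g)$.

Indeed, by (1), the functions $f_\varepsilon(s)=\langle\Psi_\varepsilon,W(\xi')W(s\eta)\Phi_\varepsilon\rangle$ converge pointwise to $f(s)=\int e^{i\varphi_{\xi'+s\eta}}g\,d\mu$. Moreover,
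$$|f_\varepsilon''|\le\|\phi(\eta)W(\xi')^*\Psi_\varepsilon\|\,\|\phi(\eta)\Phi_\varepsilon\|$$
is bounded uniformly in $\varepsilon$. Taylor's formula gives $f_\varepsilon'(0)\to f'(0)$, which is the claim.

Apply the claim to $(\Psi_\varepsilon,1)$ with $\eta\in L^2\oplus\{0\}$. The operator $\phi(\eta)$ commutes with $N_2$, and $\Psi_\varepsilon=P\Psi_\varepsilon$. Hence $\|(N+1)^{1/2}\phi(\eta)\Psi_\varepsilon\|$ is bounded, and we may apply the claim again. For every $\eta'\in\mathcal Z$ we obtain
$$\langle\Psi_\varepsilon,W(\xi)\phi(\eta')\phi(\eta)\Psi_\varepsilon\rangle\to\int e^{i\varphi_\xi}\varphi_{\eta'}\varphi_\eta\,d\mu. \tag{22}$$

*Step 2: finite-rank approximation.* The *symbol* of a quadratic expression is obtained by replacing $\psi,a$ with $u,\alpha$. The symbols of $S_\pm(K)$ and $d\Gamma(T)$ are bounded by $\|K\|\|z\|_{\mathcal D}^2$ and $\|T(h+1)^{-1/2}\|\|z\|_{\mathcal D}^2$, respectively. The symbol of $B_\sigma(\xi)$ therefore makes sense at $\sigma=\infty$, where it equals
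$$\int A_{\zeta_2}|u|^2+2\,\mathrm{Re}\langle\zeta_1,A_\alpha u\rangle=2\,\mathrm{Re}\langle\zeta,F(z)\rangle=\varphi_\xi(-iF(z)).$$

Fix $\delta>0$. By Lemma IV.2(b), we can choose a finite-rank operator $T$ on $L^2$ and kernels $K_\pm'$ in the algebraic tensor product $C_0^\infty\otimes C_0^\infty$ such that
$$\|(A^\infty-T)(h+1)^{-1/2}\|\le\delta,\qquad \|K_\pm^\infty-K_\pm'\|\le\delta.$$
Let $B'$ be obtained from $B_\sigma(\xi)$ by replacing $A^\sigma,K^\sigma_\pm$ with $T,K'_\pm$. It is a finite linear combination of the products in (22), with coefficients independent of $\varepsilon$. Thus (20) holds for $B'$ and its symbol.

Since $\varepsilon\ell_\sigma\to0$, we have $\sqrt\varepsilon\,\|K_\pm^\sigma-K_\pm'\|_{HS}\to0$. Lemma IV.2, (3) and (15) then give
$$\limsup|\langle W(\xi)^*\Psi_\varepsilon,(B_\sigma(\xi)-B')\Psi_\varepsilon\rangle|\le C\delta.$$
By (19), the symbol of $B'$ is within $C\delta$ of $\varphi_\xi(-iF)$ in $L^1(\mu)$. Letting $\delta\to0$ proves (20). ∎

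Set $\nu_t=(e^{itL})_\#\mu_t$. These measures also satisfy (19). Using (20) and dominated convergence in (18), we obtain the transport equation
$$\int e^{i\varphi_\xi}d\nu_t-\int e^{i\varphi_\xi}d\nu_0=i\int_0^t\!\!\int e^{i\varphi_\xi(z)}\varphi_\xi(X(s,z))\,d\nu_s(z)\,ds,\qquad\xi\in\mathcal D. \tag{23}$$
The characteristic function of $\nu_s$ is continuous in $s$. By the monotone class theorem, $(\nu_s)$ is therefore a Borel family.

### E. Uniqueness for the transport equation.

Let $\tilde{\mathbf E}(t)=e^{itL}\mathbf E(t)$ be the flow of $X$.

**Proposition IV.6.** *A Borel family of probability measures $(\nu_t)$ on $\mathcal D$ satisfying (19) and (23) is given by $\nu_t=\tilde{\mathbf E}(t)_\#\nu_0$.*

*Proof.* *Step 1: test functions.* Write $\mathcal Tf=\partial_sf+d_zf[X]$. We claim that
$$\int f(t,\cdot)\,d\nu_t-\int f(0,\cdot)\,d\nu_0=\int_0^t\!\!\int\mathcal Tf\,d\nu_s\,ds \tag{24}$$
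for every bounded $f\in C^1(\mathbb R\times\mathcal Z)$ with bounded derivatives.

By (13) and (19), $\int\|X(s,z)\|\,d\nu_s$ is bounded. Hence (24) is stable under bounded pointwise convergence of $f$ and its first derivatives. By (23), it holds for $f=e^{i\tau s}e^{i\varphi_\xi(z)}$ with $\tau\in\mathbb R$ and $\xi\in\mathcal D$.

Let $\pi_d$ be the projection onto the span of $e_1,\dots,e_d$. Fourier inversion gives (24) for $f=g(s,\pi_dz)$ with $g\in C_0^\infty$. Truncation and mollification extend it to bounded $g\in C^1$ with bounded derivatives. A general $f$ is the limit of $f(s,\pi_dz)$ as $d\to\infty$, which proves the claim.

*Step 2: compact sets keep their mass.* Let $\mathcal K\neq\emptyset$ be compact in $\mathcal Z$ and bounded in $\mathcal D$, and let $(y_j)$ be dense in $\mathcal K$. By Proposition III.2, the set $\mathcal K_s=\tilde{\mathbf E}(s)\mathcal K$ is compact and the points $y_j(s)=\tilde{\mathbf E}(s)y_j$ are dense in it. Also, $\|y_j(s)\|_{\mathcal D}\le r$ for some $r$ independent of $j$ and $s$.

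For $0<\delta<1$, put
$$q_j(s,z)=\frac{\log\big(\delta+\|z-y_j(s)\|^2\big)}{\log\delta}\le1.$$
These functions are $C^1$ with bounded derivatives. For $z\in\mathcal D$, (14) gives
$$|\mathcal Tq_j|=\frac{2\,\big|\mathrm{Re}\langle z-y_j(s),X(s,z)-X(s,y_j(s))\rangle\big|}{\big(\delta+\|z-y_j(s)\|^2\big)\,|\log\delta|}\le\frac{C(r+\|z\|_{\mathcal D})}{|\log\delta|}. \tag{25}$$
Consider the smoothed maximum
$$f_m=\frac1m\log\Big(1+\sum_{j\le m}e^{mq_j}\Big).$$
It takes values in $[0,2]$. Its derivatives are combinations of those of the $q_j$, with non-negative weights of sum at most one. Thus $f_m$ is admissible in (24), and $\mathcal Tf_m$ also obeys the bound (25). By (19),
$$\Big|\int f_m(t,\cdot)\,d\nu_t-\int f_m(0,\cdot)\,d\nu_0\Big|\le\frac{C(1+r)|t|}{|\log\delta|}.$$
The function $f_m$ differs from $\max(0,q_1,\dots,q_m)$ by at most $m^{-1}\log(m+1)$. Therefore
$$\lim_{\delta\to0}\lim_{m\to\infty}f_m(s,z)=\lim_{\delta\to0}\left(\frac{\log\big(\delta+\mathrm{dist}(z,\mathcal K_s)^2\big)}{\log\delta}\right)_{+}=1_{\mathcal K_s}(z).$$
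Bounded convergence yields $\nu_t(\mathcal K_t)=\nu_0(\mathcal K)$.

*Step 3: conclusion.* Let $S\subset\mathcal Z$ be a Borel set. For every $\mathcal K\subset\tilde{\mathbf E}(t)^{-1}(S)$ as in Step 2, we have
$$\nu_0(\mathcal K)=\nu_t(\mathcal K_t)\le\nu_t(S).$$
The measure $\nu_0$ is inner regular, and $\mathcal D$ is a countable increasing union of balls. Taking the supremum over $\mathcal K$ thus gives $\tilde{\mathbf E}(t)_\#\nu_0\le\nu_t$. Both are probability measures, so they are equal. ∎

### F. Proof of Theorem I.1.

Part (i) was proved at the beginning of this section. Propositions IV.4–IV.6 show the following:

> Every sequence $\varepsilon_k\to0$ has a subsequence along which $\varrho_\varepsilon(t)\to\mathbf E(t)_\#\mu_0$ for all $t\in\mathbb R$, for some probability measure $\mu_0$ concentrated on $\mathcal D$.

Taking $t=0$ gives (ii).

Suppose that $\varrho_{\varepsilon_k}\to\mu$. Apply the statement to an arbitrary subsequence of $(\varepsilon_k)$. The resulting measure $\mu_0$ must be $\mu$, so the limit at time $t$ does not depend on the subsequence. Hence $\varrho_{\varepsilon_k}(t)\to\mathbf E(t)_\#\mu$ along the whole sequence. This is the last assertion of the theorem, and it gives the inclusion $\supset$ in (iii).

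Conversely, suppose that $\varrho_{\varepsilon_k}(t)\to\mu'$ for some $t$. The same statement gives $\mu'=\mathbf E(t)_\#\mu_0$ with $\mu_0\in\mathcal M(\varrho_\varepsilon)$. This is the opposite inclusion. ∎
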